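\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HA}{H_{\mathcal A}}
\newcommand{\HB}{H_{\mathcal B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title{A combinatorial formula for $p_1$ and for the Casson--Walker invariant from Heegaard diagrams}
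\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lescop wrote the Casson--Walker invariant of a rational homology sphere as $\frac1{24}(4\tilde\Theta-p_1)$. The term $\tilde\Theta$ is an explicit function of a decorated Heegaard diagram. The term $p_1$ is a Pontrjagin number of a combing. Its definition is four-dimensional, and only its variations could be read on the diagram. We compute $p_1$ itself, for every closed oriented $3$-manifold and every decorated diagram whose combing has a torsion Euler class. The answer consists of a value, a critical value and a signature of one explicit rational quadratic form, whose coefficients are sums of Dedekind type. We deduce a formula for the Casson--Walker invariant in which every term is combinatorial, and a formula for the absolute rational grading of Heegaard Floer generators.
\end{abstract}

\tableofcontents

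\section{Introduction}

Throughout, $M$ is a smooth closed connected oriented $3$-manifold. We call it a \emph{$\QQ$-sphere} when $H_1(M;\QQ)=0$.

\subsection{General introduction}

The first term of the perturbative expansion of Chern--Simons theory is an invariant $\Theta$ of punctured $\QQ$-spheres endowed with a \emph{combing}, that is a nowhere zero vector field. A theorem of Kuperberg and Thurston \cite{KT}, extended by Lescop to $\QQ$-spheres \cite{Les04} and to combings \cite{Les15b}, states that $\Theta=6\lambda+\frac14p_1$. Here $\lambda$ is the Casson--Walker invariant in Casson's normalization, which is half of Walker's, and $p_1$ is a Pontrjagin number of the combing.

Let $\CD=(\Sigma,(\alpha_i),(\beta_j))$ be a Heegaard diagram of genus $g\geq1$ of $M=\HA\cup\HB$, with $\Sigma=\partial\HA$. Choose a \emph{matching} $\mm$, that is a set of $g$ crossings with one crossing on each curve, and an \emph{exterior point} $w\in\Sigma$, which lies on no curve. Take the gradient of a Morse function that induces $\CD$, and reverse it along the flow lines through these $g+1$ points. This produces a combing $X=X(M,w,\mm)$ of $M$ \cite[\S\S3.1, 4.2]{Les16}.

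When the Euler class of $X^\perp$ is torsion, Gompf \cite[Section~4]{Go} defines
$$\theta_G(X)=c_1(W)^2-2\chi(W)-3\sign(W),$$
where $W$ is any compact almost complex $4$-manifold bounded by $M$ with $X^\perp$ as its field of complex tangencies. This number takes the same value $\theta_0$ on all connected sums of copies of the one-crossing diagram of $S^3$. We set
$$p_1(w,\mm)=\theta_G(X)-\theta_0.$$
For a $\QQ$-sphere, this is the number denoted by $p_1(X(w,\mm))$ in \cite{Les16}. Both facts are in \S4.2 and \S6.4 of that article.

Lescop defined an explicit function $\tilde\Theta(\CD,w,\mm)$ of decorated diagrams of $\QQ$-spheres, which is recalled in Subsection~\ref{subtheta}. The main theorem of \cite{Les16} says that $4\tilde\Theta-p_1$ is a topological invariant of $\QQ$-spheres, equal to $24\lambda$ on integral homology spheres. She also proved with configuration spaces that $\tilde\Theta=\Theta$ \cite[Theorem~3.8]{Les15a}. Hence, for every $\QQ$-sphere,
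\begin{equation}\label{eqlescop}
24\lambda(M)=4\tilde\Theta(\CD,w,\mm)-p_1(w,\mm).
\end{equation}
The last term of this formula is not combinatorial. The article \cite{Les16} determines how it varies with $w$ and $\mm$, under Heegaard moves and under some surgeries, but it does not give its value.

We compute this value. In Subsections~\ref{subcontours} and \ref{subQ}, we read on $(\CD,w,\mm)$ a finite set $\CR$ of closed curves, a quadratic form $Q$ on $\QQ^{\CR}$, and a system of linear equations on $\QQ^{\CR}$. We denote the set of solutions of this system by $\CY$, and the space of solutions of its homogeneous part by $\CZ$. Let $\one\in\QQ^{\CR}$ be the vector whose coordinates all equal $1$.

\begin{theorem}\label{thmpone}
Let $\CD$ be a genus $g$ Heegaard diagram of any closed oriented $3$-manifold $M$, with a matching $\mm$ and an exterior point $w$. The Euler class of $X(M,w,\mm)$ is torsion if and only if the restriction of $Q$ to $\CY$ has a critical point $y^*$. In this case,
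$$p_1(w,\mm)=Q(\one)-Q(y^*)-3\sign(Q_{|\CZ})+2g.$$
\end{theorem}

Every diagram of a $\QQ$-sphere has a matching, since its intersection matrix is invertible. Substituting in \eqref{eqlescop}, we get the following strengthening of Lescop's theorem.

\begin{theorem}\label{thmcasson}
For any Heegaard diagram $\CD$ of a $\QQ$-sphere $M$, any matching $\mm$ and any exterior point $w$,
$$24\lambda(M)=4\tilde\Theta(\CD,w,\mm)-Q(\one)+Q(y^*)+3\sign(Q_{|\CZ})-2g.$$
\end{theorem}

If $\CD$ has $N$ crossings, then $\CR$ has $O(N^2)$ elements, and the new terms are evaluated by rational linear algebra of that size.

A matching is also a generator of the Heegaard Floer complex of $(\CD,w)$. Gripp Ramos and Huang \cite[Corollary~4.3]{GH} proved that its absolute grading, in the sense of Ozsv\'ath and Szab\'o \cite{OS06}, is $\frac14(\theta_G+2)$ for a combing that differs from $X$ by a fixed modification in a ball. This grading vanishes on the one-crossing diagram of $S^3$. Thus it equals $\frac14p_1(w,\mm)$.

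\begin{corollary}\label{corgrading}
If the Spin$^c$ structure of the generator $\mm$ is torsion, then its absolute grading is
$$\operatorname{gr}(\mm)=\tfrac14\left(Q(\one)-Q(y^*)-3\sign(Q_{|\CZ})+2g\right).$$
\end{corollary}

Differences of gradings within a diagram were known \cite{LL,LOT,Les16}. To our knowledge, no formula on an arbitrary diagram was known for the grading itself, or for $\lambda$. Both could be computed by first converting the diagram into a $4$-manifold or a surgery presentation, for instance with \cite{CT}, and by then applying \cite{Go} or \cite{Les96}. Our formulas require no such conversion. Mandin-Hubl\'e \cite{Man} recently showed that $p_1$ is also the correction term for the configuration space invariants of combed $\QQ$-spheres in all degrees. Theorem~\ref{thmpone} computes it for the combings that come from Heegaard diagrams.

The proof uses several known ideas. We join the two handlebodies by a path of Morse functions on $\Sigma$, as Hatcher and Thurston do in \cite{HT}. We fill the level curves with disks to get a $4$-manifold, as Costantino and Thurston do in \cite{CT}. The diagonal coefficients of $Q$ play the role of Turaev's gleams \cite{Tu}, and measuring rotations of polygons by arc length goes back to Kontsevich \cite{Ko}. Signatures and defects associated with maps to surfaces are studied by Saeki \cite{Sa} and by Kalm\'ar and Stipsicz \cite{KS}. Our contribution is a path that can be read on the diagram, and the exact evaluation of the characteristic numbers along it and at its two ends.

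Section~\ref{secW} constructs the $4$-manifold. Section~\ref{seccs} uses reflections to normalize Chern--Simons numbers on handlebodies, and Section~\ref{secexch} computes their variation along the path. Theorem~\ref{thmpone} is proved in Section~\ref{secproof}, independently of \eqref{eqlescop}.

\subsection{Conventions and notations}

We orient a boundary by putting the outward normal first, and a product by the order of its factors. Algebraic intersections are denoted by $\langle\cdot,\cdot\rangle$. The word ``counterclockwise'' refers to the orientation of $\Sigma$. Homology and cohomology have real coefficients. For $x\in\RR\setminus\ZZ$, we set $\saw{x}=x-\lfloor x\rfloor-\frac12$.

The signature of a possibly degenerate quadratic form is its number of positive squares minus its number of negative squares. A \emph{critical point} of $Q$ on $\CY$ is a point of $\CY$ that is $Q$-orthogonal to $\CZ$. All critical points give the same value to $Q$.

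\subsection{The contours of a Heegaard diagram}\label{subcontours}

View the union of the curves as a graph whose vertices are the crossings. Stretch each crossing of $\mm$ into two trivalent vertices joined by a new edge, called a \emph{matched edge}. Do this so that, at both new vertices, the matched edge, the $\alpha$-edge and the $\beta$-edge come in this counterclockwise order. We get a graph $G\subset\Sigma$ with edge set $E=E_\alpha\sqcup E_\mm\sqcup E_\beta$, whose faces are the regions of $\CD$. After a small isotopy, the $\alpha_i$ are the cycles formed by $E_\alpha\cup E_\mm$, and the $\beta_j$ are the cycles formed by $E_\beta\cup E_\mm$.

A \emph{corner} is a sector between two consecutive half-edges at a vertex. For $F\subset E$, take a regular neighborhood of the union of all the vertices and of the edges of $F$. Its oriented boundary components are the \emph{contours} of $F$, and $\partial F$ denotes their set. We identify a contour with the cyclic sequence of its corners, so that a contour may belong to several sets $\partial F$.

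Contours are traced as follows. Turn counterclockwise through a corner until you reach a half-edge of an edge $e$. If $e\notin F$, cross it. If $e\in F$, run along $e$ to its other end. Then continue with the corner that begins there. Either step is called a \emph{passage} of $e$. Each edge has exactly two passages on the union of the contours of $F$.

Give length $1$ to the corners and length $0$ to the passages, and let $|\gamma|$ be the length of a contour $\gamma$. If two distinct edges $e$ and $e'$ both have passages on $\gamma$, set
$$\delta_\gamma(e,e')=\text{the mean of }\saw{d(x,x')/|\gamma|}.$$
Here $x$ runs over the passages of $e$ on $\gamma$, $x'$ runs over those of $e'$, and $d(x,x')$ is the length of the arc of $\gamma$ from $x$ to $x'$. Otherwise, set $\delta_\gamma(e,e')=0$.

\subsection{Combinatorial definitions of $Q$ and $\CY$}\label{subQ}

Choose total orders $o_0,o_1,\dots,o_n$ on $E$ with the following properties.
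\begin{itemize}
\item The order $o_0$ lists $E_\beta$, then $E_\mm$, then $E_\alpha$.
\item The order $o_n$ lists $E_\alpha$, then $E_\mm$, then $E_\beta$.
\item Each $o_k$ is obtained from $o_{k-1}$ by exchanging two consecutive edges, and no pair of edges is exchanged twice.
\end{itemize}
One can take $n=N^2+2Ng$. The \emph{contours of an order} are the contours of its initial segments, including $\emptyset$ and $E$. Let $\CR$ be the set of all contours of $o_0,\dots,o_n$. The coordinate $y_\gamma$ of $y\in\QQ^{\CR}$ is called the \emph{weight} of $\gamma$.

Consider an exchange that turns $(F,e,e',\dots)$ into $(F,e',e,\dots)$, where $F$ is the set of edges that precede $e$ and $e'$. Write $F+e$ for $F\cup\{e\}$. For a contour $\gamma$ with passages of both $e$ and $e'$, set
$$\varepsilon_\gamma=\begin{cases}+1&\text{if }\gamma\in\partial F\cup\partial(F+e+e'),\\
-1&\text{if }\gamma\in\partial(F+e)\cup\partial(F+e').\end{cases}$$

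The four passages of $e$ and $e'$ cut the contours of $F$ that contain them into four arcs. The exchange is \emph{special} if each of these arcs has one end at $e$ and one end at $e'$. In this case, two of the four sets above group the arcs into one \emph{long} contour. The other two sets group them into pairs $\{\gamma_1,\gamma_2\}$ and $\{\gamma_1',\gamma_2'\}$ of \emph{short} contours. The four short contours have the same sign $\varepsilon$. Number them so that $\gamma_1$ and $\gamma_1'$ share an arc that runs from $e$ to $e'$, and set
$$s(y)=-\frac{\varepsilon}{2}\,(y_{\gamma_1}-y_{\gamma_2})(y_{\gamma_1'}-y_{\gamma_2'}).$$
If the exchange is not special, set $s=0$. The form of the exchange is
\begin{equation}\label{eqq}
q(y)=\sum_\gamma\varepsilon_\gamma\,\delta_\gamma(e,e')\,y_\gamma^2+s(y),
\end{equation}
where $\gamma$ runs over the contours of the four sets that have passages of both edges. We define $Q$ as the sum of the forms of the $n$ exchanges.

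The set $\CY\subset\QQ^{\CR}$ is defined by the following equations.
\begin{enumerate}
\item[(Y1)] We have $y_\gamma=1$ if $\gamma$ is a contour of $\emptyset$, of $E_\alpha\cup E_\mm$ or of $E_\beta\cup E_\mm$. These contours are the small circles around the vertices, and two parallels of each curve of $\CD$.
\item[(Y2)] Whenever $F$ and $F+e$ are initial segments of some $o_k$,
$$\sum_{\gamma\in\partial(F+e)}y_\gamma-\sum_{\gamma\in\partial F}y_\gamma=\begin{cases}+1&\text{if }e\text{ is matched},\\-1&\text{otherwise.}\end{cases}$$
Only three weights survive in the left-hand side.
\item[(Y3)] For each face $R$, the weights of the contours of $E$ that lie in $R$ add up to $2-\chi(R)$ if $w\in R$, and to $-\chi(R)$ otherwise.
\end{enumerate}

\begin{example}\label{exasphere}
For the one-crossing diagram of $S^3$, the graph has three edges $a\in E_\alpha$, $m\in E_\mm$ and $b\in E_\beta$. Use the orders $(b,m,a)$, $(m,b,a)$, $(m,a,b)$ and $(a,m,b)$. The set $\CY$ is one point $y^*$. It gives weight $3$ to the contour $\gamma$ of $\{m\}$, and weight $1$ to all other contours. The passages on $\gamma$ are $m,a,b,m,a,b$, so that
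$$\delta_\gamma(b,m)=-\tfrac1{12},\qquad\delta_\gamma(b,a)=\tfrac1{12},\qquad\delta_\gamma(m,a)=-\tfrac1{12}.$$
Each exchange therefore contributes $\frac1{12}y_\gamma^2$, and the terms $s$ vanish at $y^*$. Thus $Q(\one)-Q(y^*)=-2$ and $\CZ=0$.
\end{example}

\begin{example}\label{exalens}
Consider the two-crossing diagram of $\RR P^3$. Let $a_0$ and $b_0$ be the edges that join one end of the matched edge $m$ to the second crossing, and let $a_1$ and $b_1$ be the other two. Start from $(b_0,b_1,m,a_0,a_1)$. Move $m$ to the front, move $a_0$ and then $a_1$ past the $\beta$-edges, and move $m$ past $a_0$ and $a_1$.

The set $\CY$ is a line, with a parameter $t$. The contours of $\{m\}$, $\{m,b_0\}$ and $\{m,a_0\}$ that run along $m$ have weight $3$. The two contours of $\{m,a_0,b_0\}$ have weights $1+t$ (along $m$) and $1-t$. All other weights are $\pm1$. The first part of \eqref{eqq} gives the total coefficients $\frac12,-\frac14,-\frac14,1,1$ to the squares of these five weights. The term $s$ of the exchange of $b_0$ and $a_0$ is $-2t$. That of $b_1$ and $a_1$ is $-2t$ if the face of $w$ borders $m$, and $2t$ otherwise. The other terms $s$ vanish.

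Thus $Q(y)-Q(\one)$ is $2t^2-4t$ or $2t^2$, and Theorem~\ref{thmpone} gives $p_1=1$ or $p_1=-1$. In the first case, Lescop finds $\tilde\Theta=\frac14$ \cite[\S1.5]{Les16}, and we recover $\lambda(\RR P^3)=0$.

For the three-crossing diagram of the $(+3)$-surgery on the unknot, the same procedure gives $3t^2-6t$, $3t^2+2t$ and $3t^2-2t$ for the three positions of $w$. The gradings of Corollary~\ref{corgrading} are $\frac12,-\frac16,-\frac16$. These are the known correction terms of this lens space \cite{OS03}.
\end{example}

\subsection{Lescop's function $\tilde\Theta$}\label{subtheta}

We recall the remaining term of Theorem~\ref{thmcasson} from \cite[\S\S1.3--1.5]{Les16}. It is not used in the sequel. Orient the curves, and let $[\CJ_{ji}]$ be the inverse of $[\langle\alpha_i,\beta_j\rangle]$. A crossing $c\in\alpha_{i(c)}\cap\beta_{j(c)}$ has a sign $\sigma(c)$. Let $A_c\subset\alpha_{i(c)}$ and $B_c\subset\beta_{j(c)}$ be the arcs from the points of $\mm$ to $c$. Their ends count with coefficient $\frac12$, and they are empty if $c\in\mm$. Set
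$$\ell(c,d)=\langle A_c,B_d\rangle-\sum_{i,j}\CJ_{ji}\langle A_c,\beta_j\rangle\langle\alpha_i,B_d\rangle.$$

Remove a disk around $w$ from $\Sigma$, cut along the $\alpha_i$, and draw the result in the plane with round holes. On the boundary of each hole, put the point of $\mm$ where the tangent vector points up, and put the other crossings near the opposite point. Make the $\beta$-arcs horizontal at their ends, and let $d_e$ denote their total turning, counted in full turns. Then
\begin{align*}
\tilde\Theta={}&\sum_{c,d}\sigma(c)\sigma(d)\left(\CJ_{j(c)i(d)}\CJ_{j(d)i(c)}+\CJ_{j(c)i(c)}\CJ_{j(d)i(d)}\right)\ell(c,d)\\
&-\sum_c\sigma(c)\CJ_{j(c)i(c)}\Big(\ell(c,c)+d_e(B_c)-\sum_{i,j}\CJ_{ji}\langle\alpha_i,B_c\rangle d_e(\beta_j)\Big).
\end{align*}

\section{The $4$-manifold associated with the orders}\label{secW}

In Sections~\ref{secW} to \ref{secexch}, $G$ may be any graph in a closed oriented surface whose faces are disks, and its corners may have arbitrary positive lengths. The definition of $q$ still makes sense.

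The graph of a Heegaard diagram is reduced to this case as follows. Its faces are planar, since they avoid the $\alpha_i$. Cut a face with $r$ boundary components into a disk by $r-1$ auxiliary edges between vertices. Share the length of a subdivided corner among its pieces, and put the auxiliary edges at the end of all the orders. They are never exchanged, so $Q$ does not change. Each of them merges two contours. Hence (Y2) extends the weights uniquely to the new contours, and (Y3) for the disk is equivalent to (Y3) for the original face. Thus $\CY$ and $\CZ$ do not change either.

\subsection{The handlebody of an order}

Fix a vector field $v$ on $\Sigma$ with a source at each vertex, a sink in each face, and a saddle at the middle of each edge, with that edge as its stable manifold. A saddle has the same name as its edge. Around each zero $p$, fix a small disk $U_p$ with coordinates in which $v=(\pm x_1,\pm x_2)$. For a saddle, we take $v=(-x_1,x_2)$.

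An order $o$ is realized by a Morse function $f$ that increases along $v$ and that is a constant plus $\pm x_1^2\pm x_2^2$ on each $U_p$. We require that the intervals $f(U_e)$ of the saddles be disjoint and arranged in the order $o$, above the sources and below the sinks. The level curves of two such functions differ by an isotopy along the flow lines, and we do not distinguish between them.

The regular level curves of $f$ form one annulus for each contour $\gamma$ of $o$. A corner is an interval of flow lines, and a passage is a separatrix. Parametrize each of these intervals by a segment of the length of its corner. After division by $|\gamma|$, this gives a coordinate in $\RR/\ZZ$ on the annulus of $\gamma$. It is constant along the flow lines, and it increases along $\gamma$.

Let $H_o$ be the handlebody with $\partial H_o=\Sigma$ in which the contours $\gamma$ of $o$ bound disjoint disks $D_\gamma$. We take $\partial D_\gamma=\gamma$ away from the $U_p$. These disks cut $H_o$ into balls, one for each zero of $v$.

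\subsection{The cobordism of an exchange}\label{subblock}

Let $o$ and $o'$ differ by the exchange of $e$ and $e'$. Consider an intermediate function that takes the same value at $e$ and $e'$. Let $\Gamma$ be the union of the components of its level set that contain these saddles. It is a graph with two vertices, at which incoming and outgoing arcs alternate. There are three cases.
\begin{enumerate}
\item[(I)] $\Gamma$ consists of two disjoint figure eights.
\item[(II)] $\Gamma$ is a chain of three circles.
\item[(III)] $\Gamma$ consists of four arcs between $e$ and $e'$. This is the special case.
\end{enumerate}
We choose the functions $f$ and $f'$ of $o$ and $o'$ to be equal outside a regular neighborhood $S$ of $\Gamma$, whose boundary consists of level curves.

In Cases (I) and (II), the graph $\Gamma$ has a symmetry that fixes $e$ and $e'$ and reverses each circle. In Case (III), number the arcs $1,2,3,4$ in their cyclic order at $e$, so that $1$ and $3$ start at $e$. The short contours are $\gamma_1=12$, $\gamma_2=34$, $\gamma'_1=14$ and $\gamma'_2=32$. The permutations $(14)(23)$ and $(12)(34)$ are symmetries of $\Gamma$.

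All these symmetries reverse the cyclic orders at both vertices, and they preserve the upper and lower sectors. Hence they extend to orientation-reversing diffeomorphisms of $S$ that act on $U_e$ and $U_{e'}$ by reflections in coordinate axes. We choose the data on $S$ to be invariant. In Cases (I) and (II), the symmetry preserves each contour. In Case (III), one symmetry only swaps $\gamma_1$ and $\gamma_2$, and the other one only swaps $\gamma_1'$ and $\gamma_2'$.

The disks bounded by $\partial S$ split the handlebodies as $H_o=K\cup V$ and $H_{o'}=K\cup V'$, where $V$ and $V'$ contain $S$ in their boundaries. If the exchange is special with $\varepsilon=-1$, then $S$ is a torus with two holes, and $V$ and $V'$ are solid tori whose meridians meet once. Otherwise, $S$ is planar, and $V$ and $V'$ are balls, or pairs of balls in Case (I). Thus
$$V'\cup-([0,1]\times\partial V)\cup-V$$
is a $3$-sphere, or a pair of $3$-spheres. Fill it with $4$-balls, and glue them to $[0,1]\times K$. We get a $4$-manifold $W(o,o')$ with
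$$\partial W(o,o')=H_{o'}\cup-([0,1]\times\Sigma)\cup-H_o.$$
It is a product, or a product with a $2$-handle attached along a curve that meets $D_{\gamma_1}$ once. In both cases, $H_2(W(o,o'))=0$.

For the orders of a Heegaard diagram, we have $H_{o_n}=\HA$ and $H_{o_0}=-\HB$. Stacking the $W(o_{k-1},o_k)$ gives a $4$-manifold $W$ with
$$\partial W=\HA\cup-([0,n]\times\Sigma)\cup\HB=M.$$

\begin{lemma}\label{leminterval}
For $\gamma\in\CR$, the indices $k$ such that $\gamma$ is a contour of $o_k$ form an interval.
\end{lemma}
\begin{proof}
The curve $\gamma$ is a contour of an order if and only if every edge that it runs along precedes every edge that it crosses. The relative position of two edges changes at most once along the sequence.
\end{proof}

\section{Normalized Chern--Simons numbers}\label{seccs}

\subsection{Fields}

We treat connections and closed $2$-forms together, and we call both of them \emph{fields}. Each kind has a boundary datum on $\Sigma$, a characteristic $4$-form $\Pi$, and weights. Fix a metric on $\Sigma$ that is Euclidean on the $U_p$.

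\emph{Connections.} The boundary datum is a connection $\nabla^\Sigma$ on $\RR\nu\oplus T\Sigma$, where $\nu$ stands for the outward normal of the handlebody. Outside the $U_p$, it makes the orthonormal frame defined by $\nu$ and $v$ parallel. On each $U_p$, it is invariant under the reflections in the two axes. A field on $H_o$ is a linear connection on $TH_o$ that extends $\nabla^\Sigma$. The form $\Pi$ is the first Pontrjagin form. All weights are $1$ by convention.

\emph{Forms.} The boundary datum is a $2$-form $\omega^\Sigma$ supported in the $U_p$. On $U_p$, it is a real \emph{mass} $\mu(p)$ times a fixed rotation-invariant form of integral $1$. A field on $H_o$ is a closed $2$-form $\omega$ that extends $\omega^\Sigma$. We set $\Pi=\omega\wedge\omega$ and $y_\gamma=\int_{D_\gamma}\omega$. By Stokes' theorem, at each zero $p$,
\begin{equation}\label{eqswitch}
\sum_{\gamma\text{ just above }p}y_\gamma-\sum_{\gamma\text{ just below }p}y_\gamma=\mu(p).
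\end{equation}
Conversely, any real solution of \eqref{eqswitch} comes from a field. Indeed, choose the form near the $D_\gamma$ and extend it over the balls.

Fields are products in a collar of $\Sigma$. A field on $[0,1]\times H_o$, on $W(o,o')$ or on $W$ is defined in the same way. Its restriction to the side of the boundary, which is the product of an interval and $\Sigma$, must be the pull-back of the boundary datum. For connections, the direction of the interval is added as a trivial summand along the boundary.

\begin{lemma}\label{lemext}
Two fields at the ends of $[0,1]\times H_o$ or of $W(o,o')$ extend to a field if and only if they have the same weights on the common contours. The integral of $\Pi$ does not depend on the extension.
\end{lemma}
\begin{proof}
Connections always extend, and the integral depends only on the boundary values by Stokes' theorem.

For forms, the condition is necessary by Stokes' theorem. The integral does not depend on the extension because the relative cohomology in degree $2$ is dual to $H_2$, which vanishes. The $D_\gamma$ generate $H_2(H_o,\Sigma)$. Hence, if $\omega_0$ and $\omega_1$ have the same weights, then $\omega_1-\omega_0=d\eta$ with $\eta$ supported in the interior, and $\omega_0+d(t\eta)$ is an extension to $[0,1]\times H_o$. For $W(o,o')$, this allows us to assume that the two fields agree on $K$. Take their pull-back on $[0,1]\times K$, and extend it over the $4$-balls by using $H^2(S^3)=0$.
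\end{proof}

Denote this integral by $[\phi_0,\phi_1]$ for the product $[0,1]\times H_o$, and by $I(\phi,\phi')$ for $W(o,o')$. These numbers add under stacking. With the notation of the proof,
\begin{equation}\label{eqbracket}
[\omega_0,\omega_1]=\int_{H_o}\eta\wedge(\omega_0+\omega_1).
\end{equation}

\subsection{Reflections}

For a source or a sink $p$, let $r_p$ be the reflection of $U_p$ in the first axis. For a saddle $p$, let $r_p$ be the reflection in a coordinate axis that preserves each loop of the figure eight of $f$ through $p$.

Consider the diffeomorphisms of $H_o$ that preserve every connected component of every level set of $f$ in $\Sigma$. Such a diffeomorphism is \emph{direct} if it is the identity on each $U_p$. It is a \emph{reflection} if it is $r_p$ on each $U_p$. A reflection need not be an involution. Reflections exist: define one near each singular level, extend it over the annuli by the connectedness of the space of orientation-reversing diffeomorphisms of a circle, and extend it over the disks and the balls.

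These diffeomorphisms $\psi$ act on the fields. For forms, $\psi_*$ is the push-forward, multiplied by $-1$ if $\psi$ is a reflection. For connections, note that $d\psi$ preserves $df$, so it never maps $v$ to a negative multiple of $v$. Hence, along $\Sigma$ and outside the $U_p$, it is homotopic to the isometry that preserves $\nu$ and the direction of $v$, with a contractible space of choices. We perform this homotopy in a collar, and we push connections forward by the resulting bundle map. Two choices give connections related by a path of gauge transformations that are trivial on $\Sigma$. Their bracket is zero, so the choice does not matter.

In both cases, $\psi_*$ preserves the boundary datum and the weights, and
$$[\psi_*\phi_0,\psi_*\phi_1]=\pm[\phi_0,\phi_1],$$
with the minus sign exactly for reflections. For a reflection $\iota$, set
$$\cs_\iota(\phi)=\tfrac12[\iota_*\phi,\phi].$$
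Then $\cs_\iota(\phi_1)-\cs_\iota(\phi_0)=[\phi_0,\phi_1]$.

\subsection{Correcting the twist of a reflection}

The annulus of a contour $\gamma$ joins a lower zero $p$ to an upper zero $p'$. The \emph{marks} of a saddle on $\gamma$ are its one or two passages. The mark of a source or a sink is the flow line along the positive first axis.

A reflection $\iota$ induces a path of orientation-reversing homeomorphisms of $\RR/\ZZ$, parametrized by the value of $f$. At each end of the annulus, the homeomorphism permutes the marks of that end. Lift this path continuously to homeomorphisms $\tilde\iota$ of $\RR$. At the end $p$, set
$$a(p)=\text{the mean of }\tfrac12(x+\tilde\iota(x))\text{ over the marks }x\text{ of }p.$$
Define $a(p')$ in the same way. Since $\tilde\iota(x+1)=\tilde\iota(x)-1$, the lifts of the marks do not matter. The difference
$$\tw_\gamma(\iota)=a(p')-a(p)$$
does not depend on the lift of the path either.

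\begin{proposition}\label{propcs}
For a field $\phi$ on $H_o$ with weights $y$, the number
$$\cs_o(\phi)=\cs_\iota(\phi)-\sum_\gamma y_\gamma^2\tw_\gamma(\iota)$$
does not depend on the reflection $\iota$.
\end{proposition}
\begin{proof}
Let $\psi$ be direct. The number $[\phi,\psi_*\phi]$ is the same for all fields $\phi$ with given weights, and it is additive in $\psi$.

It vanishes if $\psi$ is isotopic to the identity through direct diffeomorphisms. Indeed, the isotopy transports the pull-back of $\phi$ on $[0,1]\times H_o$ to a field from $\phi$ to $\psi_*\phi$ for which $\Pi=0$. The boundary condition holds because the isotopy is stationary on the $U_p$, and the datum is zero or trivial elsewhere.

Write a neighborhood of $D_\gamma$ as a cylinder. Use a height $z$ that increases with $f$, a radius $r$, and an angle $\vartheta\in\RR/\ZZ$ that increases along $\gamma$. Then $(r,z,\vartheta)$ orients $H_o$. Let $T_\gamma$ be the twist $\vartheta\mapsto\vartheta+k(z)$, where $k$ increases from $0$ to $1$. We claim that
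$$[\phi,T_{\gamma*}\phi]=-y_\gamma^2.$$
For forms, take $\omega=d(h(r)d\vartheta)$ on the cylinder, with $h=0$ near the axis and $h=y_\gamma$ near $\Sigma$. Then $T_{\gamma*}\omega-\omega=d\eta$ with $\eta=(y_\gamma-h)dk$, and \eqref{eqbracket} gives
$$[\omega,T_{\gamma*}\omega]=2\int(y_\gamma-h)\,dk\wedge dh\wedge d\vartheta=-y_\gamma^2.$$
For connections, take on the cylinder the sum of the trivial connection in the direction of $z$ and of a rotation-invariant metric connection on the tangent bundle of the disk. The Euler form of the latter is an $\omega$ as above with $y_\gamma=1$, since the radial vector is parallel near the boundary. The twist acts by rotating the disks, so it preserves this splitting. For connections split in this way, $\Pi$ is the square of the Euler form. The same computation gives $-1$, which proves the claim.

Two reflections $\iota$ and $\iota'$ differ by a direct diffeomorphism $\psi=\iota'\iota^{-1}$. After an isotopy through direct diffeomorphisms, $\psi$ is the identity near the singular levels. On each annulus, it is then a loop of diffeomorphisms of the circle, with some degree $k_\gamma$. A diffeomorphism of a handlebody is determined up to isotopy by its restriction to the boundary. Therefore $\psi$ is isotopic to $\prod_\gamma T_\gamma^{k_\gamma}$ through direct diffeomorphisms, and
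$$\cs_{\iota'}(\phi)-\cs_\iota(\phi)=\tfrac12[\psi_*\iota_*\phi,\iota_*\phi]=\tfrac12\sum_\gamma k_\gamma y_\gamma^2.$$
Isotopies do not change the images of the lifted marks, so $\tw_\gamma(\iota')-\tw_\gamma(\iota)=\frac12k_\gamma$. The two variations cancel.
\end{proof}

\section{Behaviour of the Chern--Simons numbers under an exchange}\label{secexch}

\subsection{The statement}

Let $o$ and $o'$ differ by an exchange, whose form is $q$. Let $\phi$ and $\phi'$ be fields on $H_o$ and $H_{o'}$ with the same weights on the common contours, and let $y$ be the system of all their weights.

\begin{proposition}\label{propexch}
Under these assumptions,
$$I(\phi,\phi')=\cs_{o'}(\phi')-\cs_o(\phi)+q(y).$$
\end{proposition}

Set
$$\Delta=I(\phi,\phi')-\cs_{o'}(\phi')+\cs_o(\phi)-\sum_\gamma\varepsilon_\gamma\delta_\gamma(e,e')y_\gamma^2.$$
By additivity, $\Delta$ does not change when $\phi$ or $\phi'$ is replaced by a field with the same weights. We have to prove that $\Delta=s(y)$. Since $s(\one)=0$, this follows from the next three lemmas.

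The \emph{local data} of the exchange consist of the oriented surface $S$, of the restrictions to $S$ of $v$, $f$, $f'$ and the boundary datum, and of the weights of the contours that meet $S$. They do not include the lengths of the corners.

\begin{lemma}\label{lemlocal}
The number $\Delta$ depends only on the local data.
\end{lemma}

\begin{lemma}\label{lemsym}
For connections, and for forms when the exchange is not special, $\Delta=0$. For forms and a special exchange, $\Delta=\kappa\,ab$, where
$$a=\tfrac12(y_{\gamma_1}-y_{\gamma_2}),\qquad b=\tfrac12(y_{\gamma'_1}-y_{\gamma'_2}),$$
and the constant $\kappa$ depends only on $\varepsilon$.
\end{lemma}

\begin{lemma}\label{lemhopf}
$\kappa=-2\varepsilon$.
\end{lemma}

\subsection{Proofs of the three lemmas}

\begin{proof}[Proof of Lemma~\ref{lemlocal}]
Choose reflections $\iota$ of $H_o$ and $\iota'$ of $H_{o'}$ that preserve $K$ and agree on it. Choose $\phi$ and $\phi'$ to be equal on $K$. Additivity gives
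$$I(\phi,\phi')-\cs_{\iota'}(\phi')+\cs_\iota(\phi)=\tfrac12\left(I(\phi,\phi')+I(\iota_*\phi,\iota'_*\phi')\right).$$
Both terms on the right can be computed with extensions that are pull-backs on $[0,1]\times K$. They are then integrals over the $4$-balls, determined by the restrictions of $\phi,\phi',\iota,\iota'$ to $V$ and $V'$.

The rest of $\Delta$ is
$$\sum_\gamma y_\gamma^2\left(\tw_\gamma(\iota')-\tw_\gamma(\iota)-\varepsilon_\gamma\delta_\gamma(e,e')\right),$$
where a term that is not defined is zero. The contours that avoid $S$ do not contribute.

Suppose that $\gamma$ has passages of only one of the two edges, say $e$. Then $\gamma$ is a component of $\partial S$, and its annulus ends at $e$ for both orders. Choose lifts of $\iota$ and $\iota'$ that agree on $\partial S$. At the end $e$, these lifts induce the same permutation of the passages, so they differ by an integer on the lifted passages. The coefficient of $y_\gamma^2$ is half of this integer, up to a sign. It is determined on $S$, and it does not depend on the lengths.

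Suppose that $\gamma$ has passages of both edges. There are four cases.
\begin{itemize}
\item If $\gamma\in\partial F$, the upper end of its annulus changes from $e$ to $e'$.
\item If $\gamma\in\partial(F+e+e')$, the lower end changes from $e'$ to $e$.
\item If $\gamma\in\partial(F+e)$, its annulus exists only for $o$, and it goes from $e$ to $e'$.
\item If $\gamma\in\partial(F+e')$, its annulus exists only for $o'$, and it goes from $e'$ to $e$.
\end{itemize}
In all cases, $\tw_\gamma(\iota')-\tw_\gamma(\iota)=\varepsilon_\gamma(a(e')-a(e))$. Here $a(e)$ and $a(e')$ are computed with lifts $\tilde\iota_1$ and $\tilde\iota_2$ that are obtained from each other by continuation in $S$. In the first two cases, the continuation goes through $\partial S$, where $\iota$ and $\iota'$ agree.

Let $x$ and $x'$ run over chosen lifts of the passages of $e$ and $e'$ on $\gamma$. Since $\tilde\iota_1$ and $\tilde\iota_2$ permute the respective passages,
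\begin{align*}
a(e')-a(e)&=\tfrac12\,\text{mean}\left((x'-x)+(\tilde\iota_2x'-\tilde\iota_1x)\right),\\
\delta_\gamma(e,e')&=\tfrac12\,\text{mean}\left(\saw{x'-x}+\saw{\tilde\iota_2x'-\tilde\iota_1x}\right).
\end{align*}
Their difference is
$$\tfrac12\,\text{mean}\left(\lfloor x'-x\rfloor+\lfloor\tilde\iota_2x'-\tilde\iota_1x\rfloor+1\right).$$
It depends only on the order of the lifted passages in $\RR$, and not on the lengths.

Thus $\Delta$ is computed from $\phi,\phi',\iota,\iota'$ on $V$ and $V'$, without using the lengths. Given a second exchange with isomorphic local data, transport these four objects to it and extend them over its part $K$. This gives the same $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemsym}]
Reverse the orientations of $\Sigma$, of the handlebodies and of $W(o,o')$, and change the signs of the $2$-forms. The contours are reversed, while the masses and the weights are preserved. The integrals, the $\tw_\gamma$ and the $\delta_\gamma$ change sign, so $\Delta$ becomes $-\Delta$.

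A symmetry $\rho$ of $S$ from Subsection~\ref{subblock} identifies the local data of this mirror exchange with those of the original one, up to the permutation of the weights by $\rho$. By Lemma~\ref{lemlocal},
$$\Delta(\rho y)=-\Delta(y).$$
This proves the first assertion, since $\rho y=y$ in those cases.

For a special exchange, cap each component of $\partial S$ with a disk that contains a source or a sink. We get a graph with two edges, which depends only on $\varepsilon$. Choosing the masses of the caps, we realize the given local data on it. There, the fields and their extensions can be chosen to depend linearly on the weights, so $\Delta$ is a quadratic form in the weights. Use $a$, $b$ and combinations invariant under both symmetries as coordinates. One symmetry changes only the sign of $a$, and the other one changes only the sign of $b$. A quadratic form that is odd under both is a multiple of $ab$.
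\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemhopf}]
Use the two-edge graph, with zero masses at the saddles. Give the weights $a,-a,b,-b$ to $\gamma_1,\gamma_2,\gamma_1',\gamma_2'$, and the weight $0$ to the long contours. Here $W(o,o')$ is a $4$-ball. If the form on its boundary is dual to a two-component link with weights $a$ and $b$, then the coefficient of $ab$ in $I$ is twice the linking number of this link.

\emph{The case $\varepsilon=-1$.} The surface is $\RR^2/\ZZ^2$, with $e$ horizontal and $e'$ vertical. The north-east corner runs from $e$ to $e'$. Thus we may take $\gamma_1\in\partial\{e\}$ running west and $\gamma_1'\in\partial\{e'\}$ running north, so that $\langle\gamma_1,\gamma_1'\rangle=-1$. The field on $H_o$ depends only on $a$, and the field on $H_{o'}$ depends only on $b$. Hence only $I$ contributes to the term in $ab$.

In $S^3=H_{o'}\cup-H_o$, the form is dual to $ak+bk'$. The curve $k'$ is the core of $H_{o'}$ that meets $D_{\gamma_1'}$ positively. The curve $k$ is a copy of $\gamma_1'$ pushed into $-H_o$, because $\langle\gamma_1,\gamma_1'\rangle=-1$ and the orientation of $H_o$ is reversed. Since $k$ bounds an extension of $D_{\gamma_1'}$, the linking number is $1$. Thus $\kappa=2$.

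\emph{The case $\varepsilon=1$.} The surface is the unit sphere. Put the saddles $e$ and $e'$ at the north and south poles, the vertices at $(\pm1,0,0)$, and the sinks at $(0,\pm1,0)$. If $\gamma_1$ surrounds $(1,0,0)$, then $\gamma_1'$ surrounds $(0,-1,0)$. In both balls, take a form dual to two arcs. The first arc has weight $a$ and goes from $(-1,0,0)$ to $(1,0,0)$. The second one has weight $b$ and goes from $(0,-1,0)$ to $(0,1,0)$. We place them on the two sides of the disk of the long contour.

Choose reflections that preserve these disks. By \eqref{eqbracket}, the numbers $\cs$ then have no term in $ab$. Seen from the north, the first arc passes over the second one in $H_o$, which is a positive crossing. It passes under the second one in $H_{o'}$. The linking number in $H_{o'}\cup-H_o$ is therefore $-1$, and $\kappa=-2$.
\end{proof}

\section{Proof of the formula for $p_1$}\label{secproof}

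We return to the graph of $(\CD,\mm)$, and we take $w$ as the sink of its face. For a field $\Phi$ on $W$, Lemmas~\ref{leminterval} and \ref{lemext} show that each $\gamma\in\CR$ has a well-defined weight $y_\gamma$. Let $\phi_0$ and $\phi_n$ be the restrictions of $\Phi$ to the two ends. Summing Proposition~\ref{propexch} over the exchanges gives
\begin{equation}\label{eqtotal}
\int_W\Pi(\Phi)=\cs_{o_n}(\phi_n)-\cs_{o_0}(\phi_0)+Q(y).
\end{equation}
We apply this identity to three kinds of fields: a connection that preserves $X$, its Euler form, and the closed forms that vanish on $\partial W$.

\subsection{On the combing $X$}\label{subX}

Call $w$ and the saddles of the matched edges the \emph{reversal points}. Let $\xi$ be the following unit section of $\RR\nu\oplus T\Sigma$. It equals $\nu$ outside the disks $U_p$ of the reversal points. Along each ray of such a disk, it describes the half great circle from $-\nu$ to $\nu$ through the direction of $-v$.

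The construction of \cite[\S\S3.1, 4.2]{Les16} restricts to $\HA$ as a field $Y_{\mathcal A}$ with boundary value $\xi$. Indeed, its horizontal part is radial near $w$. Near a point of $\mm$, it expands along the $\alpha$-curve and contracts in the transverse direction.

Up to homotopy, $Y_{\mathcal A}$ can be described as follows. Cut $\HA$ along two parallel copies of each meridian disk, into a ball and $g$ handles. On the ball, $Y_{\mathcal A}$ is the radial field, reversed in an $O(2)$-invariant way along the radius that ends at $w$. On each handle, it is a fixed model that enters through both ends. This model is invariant under the reflection in the meridian disk, and under the reflection in the plane that contains the core and the reversal point.

This description uses no orientation, and its choices are unique up to isotopy. Hence the following naturality property holds.
\begin{itemize}
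\item[$(*)$] Let $\psi$ be a diffeomorphism of $\HA$ that acts on the disks of the reversal points by reflections in coordinate axes. If $\psi$ preserves each $\alpha_i$ up to an isotopy that fixes these disks, then it preserves the homotopy class of $Y_{\mathcal A}$ among the fields with boundary value $\xi$.
\end{itemize}

The $\beta$-curves define a field $Y_{\mathcal B}$ on $H_{o_0}=-\HB$ in the same way, with the same boundary value $\xi$. Up to homotopy, $X$ equals $Y_{\mathcal A}$ on $\HA$ and $-Y_{\mathcal B}$ on $\HB$. On the collar $[0,n]\times\Sigma$, it is normal to $\Sigma$ outside the $g+1$ cylinders over the disks of the reversal points. In each of these cylinders, its horizontal part makes a half-turn. The model over $w$ does not depend on the diagram. Neither does the model over a matched edge, because all the crossings of $\mm$ were stretched in the same way.

Choose a metric connection $\nabla^\Sigma$ as in Section~\ref{seccs} for which $\xi$ is parallel, with a fixed model near each type of zero. Let $\omega^\Sigma$ be the Euler form of $\xi^\perp$, which we can take as in Section~\ref{seccs}. The horizontal field orthogonal to $v$ is a section of $\xi^\perp$. Hence $\mu(p)$ is the index of $v$ at $p$, except at the reversal points, where it is the opposite of this index. For these masses, the equations \eqref{eqswitch} are (Y2), (Y3) and the part of (Y1) about $\partial\emptyset$.

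Choose a metric connection $\nabla$ on $TM$ for which $X$ is parallel, and which restricts to fields $\nabla_0$ and $\nabla_n$ on $H_{o_0}$ and $H_{o_n}$. On the collar, we take the pull-back of $\nabla^\Sigma$ outside the cylinders, and a fixed model in each cylinder. Let $\omega$ be the Euler form of $X^\perp$. Since a cylinder is a ball, we may choose the models so that $\omega$ is the pull-back of $\omega^\Sigma$ on the whole collar. Then $\omega$ restricts to fields $\omega_0$ and $\omega_n$, which are the Euler forms of $Y_{\mathcal B}^\perp$ and $Y_{\mathcal A}^\perp$.

\begin{lemma}\label{lemweights}
On the contours of $o_0$ and $o_n$, the equations of $\CY$ have a unique solution. It is the system of weights of $\omega_0$ and $\omega_n$, and all its values are $\pm1$. The elements of $\CZ$ vanish on these contours.
\end{lemma}
\begin{proof}
We treat $o_n$. The contours of $o_n$ that come before the parallels of the $\alpha_i$ bound neighborhoods of trees without matched edges. By \eqref{eqswitch}, their weight is $1$. For $\omega_n$, the weights of the two parallels of $\alpha_i$ add up to $2$. They are equal by the symmetry of the model on the handle. Thus (Y1) holds for $\omega_n$.

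The later contours lie in the complement of a neighborhood of the $\alpha_i$. Cap this complement with $2g$ disks to get a sphere, and count each cap as a source. Such a contour bounds a disk on its lower side, in which the indices add up to $1$. Summing \eqref{eqswitch} over this disk shows that the weight of the contour is $-1$ if the disk contains $w$, and $1$ otherwise. The same sums give $0$ for the homogeneous system.
\end{proof}

\begin{lemma}\label{lemends}
$\cs_{o_n}(\nabla_n)=\cs_{o_n}(\omega_n)$ and $\cs_{o_0}(\nabla_0)=\cs_{o_0}(\omega_0)$.
\end{lemma}
\begin{proof}
We treat $o_n$, and we choose a reflection $\iota$. The weights of $\omega_n$ are $\pm1$, so the twist corrections of $\nabla_n$ and $\omega_n$ are equal. It remains to prove that $[\iota_*\nabla_n,\nabla_n]=[\iota_*\omega_n,\omega_n]$.

Let $e$ be the matched edge of $\alpha_i$. Below the saddle $e$, the component of the sublevel set that meets $\alpha_i$ is a disk, which $\iota$ preserves. Its part outside $U_e$ is still a disk. It contains the arc $\alpha_i\setminus U_e$, whose ends are swapped by $\iota$. Two arcs in a disk with the same ends are isotopic. Hence $(*)$ applies, and $\iota_*Y_{\mathcal A}$ is homotopic to $Y_{\mathcal A}$ relative to $\Sigma$.

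On $[0,1]\times\HA$, choose a field from $\iota_*\nabla_n$ to $\nabla_n$ that is metric and that makes both this homotopy and the direction of $[0,1]$ parallel. It reduces to a connection on an oriented plane bundle. The Euler form of that bundle is a field from $\iota_*\omega_n$ to $\omega_n$, and its square is the Pontrjagin form. The two brackets are therefore equal.
\end{proof}

\subsection{The signature and the critical value}

\begin{lemma}\label{lemsign}
$\sign(W)=\sign(Q_{|\CZ})$.
\end{lemma}
\begin{proof}
Represent a class of $H^2(W,\partial W)$ by a closed form $\zeta$ that vanishes near $\partial W$. It is a field for the zero masses. Its weights $z$ belong to $\CZ\otimes\RR$, and they depend only on its class. By \eqref{eqtotal}, $\int_W\zeta\wedge\zeta=Q(z)$.

Conversely, any $z\in\CZ\otimes\RR$ vanishes on the contours of $o_0$ and $o_n$, by Lemma~\ref{lemweights}. Take the zero field at the two ends, and fields with the weights $z$ on the other $H_{o_k}$. Lemma~\ref{lemext} extends them to $W$. Thus the intersection form of $W$ is the pull-back of $Q_{|\CZ\otimes\RR}$ by a surjective linear map.
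\end{proof}

\begin{lemma}\label{lemcrit}
The form $\omega$ is exact on $M$ if and only if $Q$ has a critical point $y^*$ on $\CY$. If $\omega=d\eta$, then
$$\int_M\eta\wedge d\eta=\cs_{o_n}(\omega_n)-\cs_{o_0}(\omega_0)+Q(y^*).$$
\end{lemma}
\begin{proof}
The equations that define a critical point are linear with rational coefficients, so we may work with real weights. By Lemmas~\ref{lemweights} and \ref{lemext}, the real solutions $y$ of (Y1)--(Y3) are exactly the weights of the closed extensions $\tilde\omega$ of $\omega$ to $W$.

Apply \eqref{eqtotal} to $\tilde\omega+t\zeta$, with $\zeta$ and $z$ as in the previous proof. It shows that the $Q$-product of $y$ and $z$ is $\int_W\tilde\omega\wedge\zeta$. By Poincar\'e duality, $y$ is critical if and only if $\tilde\omega$ is exact on $W$. An exact extension exists if and only if $\omega$ is exact. For such an extension, Stokes' theorem gives $\int_W\tilde\omega\wedge\tilde\omega=\int_M\eta\wedge d\eta$, and we conclude with \eqref{eqtotal}.
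\end{proof}

The form $\omega$ is exact if and only if the Euler class of $X$ is torsion. This proves the first assertion of Theorem~\ref{thmpone}. From now on, we assume that $\omega=d\eta$.

\subsection{End of the proof of Theorem~\ref{thmpone}}

We use the following standard Chern--Weil expression of Gompf's invariant.

\begin{lemma}\label{lemgompf}
Let $\tilde\nabla$ be a connection on $TW$ that restricts to $M$ as the sum of $\nabla$ and of the trivial connection on the outward normal. Then
$$\theta_G(X)=\int_W\Pi(\tilde\nabla)-3\sign(W)-\int_M\eta\wedge d\eta.$$
\end{lemma}
\begin{proof}
By the signature theorem and Novikov additivity, the right-hand side does not depend on the $4$-manifold bounded by $M$. If the connection on $X^\perp$ is changed by $2\pi\eta'$, then both integrals vary by $\int_M\eta'\wedge(2\omega+d\eta')$. We may therefore assume that this connection is flat and that $\eta=0$.

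Take for $W$ an almost complex manifold as in the definition of $\theta_G$, and take $\tilde\nabla$ unitary. Then $\Pi=c_1^2-2c_2$ at the level of forms. The form $c_1$ vanishes on $M$, so its square integrates to Gompf's rational number $c_1(W)^2$. The outward normal is parallel, so $c_2$ integrates to $\chi(W)$.
\end{proof}

Let $\Phi$ be a field on $W$ that extends $\nabla_0$ and $\nabla_n$. The connections $\Phi$ and $\tilde\nabla$ agree over $\HA$ and $\HB$. Over the collar and outside the $g+1$ cylinders, each of them is the sum of a flat connection on the plane normal to $\Sigma$, which depends only on the collar coordinate, and of the same connection pulled back from $T\Sigma$. The transgression form between them vanishes there. Over each cylinder, both are copies of fixed models. Hence
$$\int_W\Pi(\tilde\nabla)=\int_W\Pi(\Phi)+C_0+C_1g,$$
where the constants $C_0$ and $C_1$ do not depend on $(\CD,w,\mm)$.

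By \eqref{eqtotal},
$$\int_W\Pi(\Phi)=\cs_{o_n}(\nabla_n)-\cs_{o_0}(\nabla_0)+Q(\one).$$
Insert this in Lemma~\ref{lemgompf}, together with Lemmas~\ref{lemsign} and \ref{lemcrit}. The numbers $\cs$ cancel by Lemma~\ref{lemends}, and we obtain
\begin{equation}\label{eqconst}
\theta_G(X)=Q(\one)-Q(y^*)-3\sign(Q_{|\CZ})+C_0+C_1g.
\end{equation}

To find the constants, apply \eqref{eqconst} to the connected sum of $g$ one-crossing diagrams of $S^3$. Its graph is the disjoint union of $g$ copies of the graph of Example~\ref{exasphere}. Choose the orders so that they induce the sequence of that example on each copy. An exchange between edges of different copies has $q=0$, and the weights are forced on each copy. Thus $\CZ=0$ and $Q(\one)-Q(y^*)=-2g$, so that
$$\theta_0=-2g+C_0+C_1g\qquad\text{for all }g\geq1.$$
It follows that $C_1=2$ and $C_0=\theta_0$. Now \eqref{eqconst} is the formula of Theorem~\ref{thmpone}. \qed

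\begin{thebibliography}{Les15b}

\bibitem[CT08]{CT} F.~Costantino and D.~Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008), 703--745.

\bibitem[GH11]{GH} V.~Gripp Barros Ramos and Y.~Huang, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, arXiv:1112.0290v2.

\bibitem[Gom98]{Go} R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. (2) \textbf{148} (1998), 619--693.

\bibitem[HT80]{HT} A.~Hatcher and W.~Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

\bibitem[Kon92]{Ko} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem[KS12]{KS} B.~Kalm\'ar and A.~I. Stipsicz, \emph{Singular maps on exotic 4-manifold pairs}, arXiv:1205.5919.

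\bibitem[KT99]{KT} G.~Kuperberg and D.~Thurston, \emph{Perturbative 3-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.

\bibitem[Les96]{Les96} C.~Lescop, \emph{Global surgery formula for the Casson--Walker invariant}, Annals of Mathematics Studies 140, Princeton University Press, 1996.

\bibitem[Les04]{Les04} C.~Lescop, \emph{Splitting formulae for the Kontsevich--Kuperberg--Thurston invariant of rational homology 3-spheres}, arXiv:math/0411431.

\bibitem[Les15a]{Les15a} C.~Lescop, \emph{A formula for the $\Theta$-invariant from Heegaard diagrams}, Geom. Topol. \textbf{19} (2015), 1205--1248.

\bibitem[Les15b]{Les15b} C.~Lescop, \emph{On homotopy invariants of combings of three-manifolds}, Canad. J. Math. \textbf{67} (2015), 152--183.

\bibitem[Les16]{Les16} C.~Lescop, \emph{A combinatorial definition of the $\Theta$-invariant from Heegaard diagrams}, North-West. Eur. J. Math. \textbf{2} (2016). Section numbers refer to arXiv:1402.2261.

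\bibitem[LL08]{LL} D.~Lee and R.~Lipshitz, \emph{Covering spaces and $\QQ$-gradings on Heegaard Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 33--59.

\bibitem[LOT18]{LOT} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Relative $\QQ$-gradings from bordered Floer theory}, Michigan Math. J. \textbf{67} (2018), 827--838.

\bibitem[Man25]{Man} Y.~Mandin-Hubl\'e, \emph{On perturbative invariants of combed three-manifolds}, arXiv:2510.19633.

\bibitem[OS03]{OS03} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS06]{OS06} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[Sae19]{Sa} O.~Saeki, \emph{A signature invariant for stable maps of 3-manifolds into surfaces}, Rev. Roumaine Math. Pures Appl. \textbf{64} (2019).

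\bibitem[Tur94]{Tu} V.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Studies in Mathematics 18, 1994.

\end{thebibliography}
\end{document}
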